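\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{idefinition}[itheorem]{Definition}
\newtheorem{inotation}[itheorem]{Notation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbf{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\lcm{\operatorname{lcm}}
\def\ord{\operatorname{ord}}
\def\GL{\operatorname{GL}}
\def\Li{\operatorname{Li}}
\def\fix{\operatorname{fix}}
\def\Frob{\operatorname{Frob}}
\def\eps{\varepsilon}

\begin{document}
\title{Carmichael numbers for every elliptic curve.}
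\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every elliptic curve over $\Q$ has infinitely many Carmichael numbers in the sense of Silverman. The same construction determines the pairs of nonzero integers $(a,b)$ for which infinitely many squarefree $n$ satisfy $p-a\mid n-b$ for all primes $p\mid n$, a problem left open by Alford, Granville and Pomerance. The proofs use the recently established Riemann hypothesis for Dirichlet $L$-functions and Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

A Carmichael number is a composite integer $n$ such that $n-1$ annihilates $\mathbb{G}_m(\Z/n\Z)$. By Korselt's criterion, this means that $n$ is squarefree and that the order $p-1$ of $\mathbb{G}_m(\F_p)$ divides $n-1$ for each prime $p\mid n$. Alford, Granville and Pomerance \cite{AGP} proved that there are infinitely many such integers. For an elliptic curve the order is $p+1-a_p$, and a definition of Silverman \cite{Sil} leads to the following analogue.

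\begin{problem}\label{pb-elliptic}
Let $E$ be an elliptic curve over $\Q$ with $L$-series $\sum a_nn^{-s}$. Are there infinitely many integers $n$, composed of at least two distinct primes of good reduction, such that $n+1-a_n$ annihilates $E(\Z/n\Z)$?
\end{problem}

For curves with complex multiplication the notion goes back to Gordon \cite{Gor}. In that case one can work with supersingular primes only, and the condition becomes $p+1\mid n+1$. Ekstrom, Pomerance and Thakur \cite{EPT} obtained a positive answer under a conjecture on the least prime in a progression, and Wright \cite{Wr18} proved it unconditionally. Without complex multiplication, products of anomalous primes give examples \cite{BBKNT}, but it is not known that a given curve can have infinitely many anomalous primes. Lucas \cite{Luc}, who solves the corresponding problem for Drinfeld modules, records Problem \ref{pb-elliptic} as open in December 2026.

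A second variant of Korselt's criterion was raised in the introduction of \cite{AGP}.

\begin{problem}\label{pb-korselt}
For which nonzero integers $a$ and $b$ are there infinitely many squarefree composite integers $n$ such that $p-a\mid n-b$ for every prime $p\mid n$?
\end{problem}

The method of \cite{AGP} treats $b=1$. The case $a=b=-1$ is settled in \cite{Wr18}, and the recent preprint \cite{Wil} treats the pairs $(1,1)$ and $(-1,-1)$ simultaneously. The case $a=b$ is that of the $a$-Korselt numbers of \cite{BEP}. Wright \cite{Wr15} proved their infinitude under a conjecture on least primes which is not known to follow from the generalized Riemann hypothesis.

In this article we solve both problems. They share one difficulty. The construction of \cite{AGP} uses many primes $p=dk+1$ with the same large cofactor $k$, and any product of these primes is automatically $1$ modulo $k$. If instead $p+1-a_p=dk$, we have no control of $p$ modulo $k$. Our construction requires no such control.

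\subsection{Background}

\begin{inotation}\label{not-curve}
Let $E$ be an elliptic curve over $\Q$, with conductor $N_E$ and $L$-series $\sum a_nn^{-s}$. The function $n\mapsto a_n$ is multiplicative, and $\#E(\F_p)=p+1-a_p$ for $p\nmid N_E$.
\end{inotation}

\begin{idefinition}[Silverman \cite{Sil}]\label{def-carmichael}
Let $n$ be a positive integer coprime to $N_E$ with at least two distinct prime factors. It is a \emph{Carmichael number for $E$} if $(n+1-a_n)P=0$ for every $P\in E(\Z/n\Z)$.
\end{idefinition}

For squarefree $n$ we have $E(\Z/n\Z)\simeq\prod_{p\mid n}E(\F_p)$. It then suffices that $\#E(\F_p)$ divide $n+1-a_n$ for every $p\mid n$. If moreover $a_p\not\equiv1\bmod p$ for every $p\mid n$, then $n$ is what \cite{Sil} calls an \emph{elliptic Korselt number of Type I}.

We rely on the following two results.

\begin{itheorem}\label{thm-RH}
All nontrivial zeros of the following functions have real part $1/2$:
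\begin{enumerate}
\item the Dirichlet $L$-functions (Alp\"oge and Claude \cite{Alp}; see \cite{Ban,Liu} for written accounts);
\item the Dedekind zeta functions of number fields (OpenAI \cite{OAI}; see also \cite{ERH}).
\end{enumerate}
\end{itheorem}

Both were announced at the end of 2026 together with formal proofs, and we quote them as they stand. They enter only through the classical estimates (\ref{eq-char}), (\ref{eq-AP}) and (\ref{eq-ideal}) below. Part (2) is needed only for curves without complex multiplication. A reader who prefers to regard Theorem \ref{thm-RH} as a hypothesis may read our results as conditional on it. To our knowledge they are new in that form as well.

\subsection{Statement of the results}

Our main theorem answers Problem \ref{pb-elliptic} for every curve.

\begin{itheorem}\label{thm-elliptic}
Let $E$ be as in Notation \ref{not-curve} and let $\eps>0$. For all sufficiently large $X$ there are at least $X^{1/4-\eps}$ squarefree composite integers $n\le X$, coprime to $N_E$, such that
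$$a_n=0\qquad\text{and}\qquad\#E(\F_p)\mid n+1\quad\text{for every prime }p\mid n.$$
These integers can be taken to be elliptic Korselt numbers of Type I, and they are Carmichael numbers for $E$. If $E$ has complex multiplication, the exponent $1/4$ can be replaced by $1/2$.
\end{itheorem}

In particular there are infinitely many elliptic pseudoprimes, in the sense of \cite{Sil}, for every pair $(E,P)$ with $P\in E(\Q)$. For Problem \ref{pb-korselt} we obtain a complete criterion.

\begin{itheorem}\label{thm-korselt}
Let $a$ and $b$ be nonzero integers. The following assertions are equivalent.
\begin{enumerate}
\item There are infinitely many squarefree integers $n>0$ such that $p-a\mid n-b$ for every prime $p\mid n$.
\item For every $\eps>0$ and all sufficiently large $X$, at least $X^{1/2-\eps}$ composite integers $n\le X$ have this property.
\item There is a squarefree positive divisor $n_0$ of $b$, which is even if $a$ is odd and $b$ is even, such that every prime $p\mid n_0$ satisfies $p\ne a$ and $\gcd(p-a,b)\mid n_0$.
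\end{enumerate}
\end{itheorem}

If $a$ is even or $b$ is odd, then (3) holds with $n_0=1$. Thus there are infinitely many $a$-Korselt numbers for every $a\ne0$.

Both theorems follow from a statement in which $\#E(\F_p)$ and $p-a$ are replaced by an almost arbitrary function of $p$.

\begin{idefinition}\label{def-admissible}
Let $h\ge1$ be an integer and let $0<\beta<1$. A function $f$ from a set of primes $\cA$ to the positive integers is \emph{$(h,\beta)$-admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] For every $p\in\cA$ we have $f(p)\le2p$ and $\gcd(f(p),hp)=1$.
\item[(A2)] For every large $z$ there is a reduced class $c\bmod h$ such that $\cA$ contains at least three quarters of the primes $p\equiv c\bmod h$ in $(z,2z]$.
\item[(A3)] For every $\eta>0$ and every large $x$, there are at least $x^{1-\eta}$ primes $p\in\cA\cap(x,2x]$ such that $f(p)$ has a divisor $d\ge x^{\beta-\eta}$ with no prime factor greater than $x^\eta$.
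\end{itemize}
\end{idefinition}

\begin{itheorem}\label{thm-general}
Let $f$ be $(h,\beta)$-admissible, let $m_0\ge1$ be coprime to $h$, and let $\eps>0$. For every sufficiently large $X$ there is a multiple $M$ of $m_0$, coprime to $h$, with the following property. Every reduced class modulo $M$ contains at least $X^{\beta-\eps}$ squarefree composite integers $m\le X$ all of whose prime factors $p$ satisfy
$$p\in\cA,\qquad p>\log X,\qquad f(p)\mid M.$$
\end{itheorem}

The modulus $M$ and the primes are built together. We sort the primes of size $x$ into groups according to the part $k$ of $f(p)$ which is free of small primes. Adding a group to our stock multiplies the modulus by up to $k\le x^{1-\beta+\eps}$. In Section \ref{sec-products} we show that it also enlarges the set of classes that we can reach, in two ways. The first gain is roughly the size of the group, and the second is roughly the number of groups. Their product is close to $x$, so the proportion of classes that we reach grows until it is about $1/x$. In Section \ref{sec-construction} a few further random primes complete the covering, and a pigeonhole argument shows that their own values of $f$ do no harm. Theorems \ref{thm-elliptic} and \ref{thm-korselt} are deduced in Sections \ref{sec-elliptic} and \ref{sec-korselt}.

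Several ingredients have precedents. Working modulo a common multiple of the $f(p)$ is Erd\H{o}s's idea \cite{Erd}, and grouping primes by a cofactor comes from \cite{AGP}. Larsen \cite{Lar} and Wright \cite{Wr24} use several cofactors at once for classical Carmichael numbers, and \cite{Lar} studies subset products by means of characters. The expansion of $(\Z/Q\Z)^\times$ by primes under the Riemann hypothesis appears in \cite{JMV}. Our count of collisions is in the spirit of Gallagher's larger sieve \cite{Gal}, and the pigeonhole step resembles Tao's entropy decrement \cite{Tao}. That one supersingular prime factor forces $a_n=0$ is observed in \cite{Sil}.

\section{Products of primes in residue classes.}\label{sec-products}

This section contains the two mechanisms by which a set of residue classes will be made to grow. Neither involves the function $f$.

\subsection{Background on character sums.}

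\begin{notation}\label{not-density}
We write $G(Q)=(\Z/Q\Z)^\times$. For a nonempty set $\cS$ of integers coprime to $Q$, let $\cS\bmod Q$ be its image in $G(Q)$, and put
$$\sigma(\cS,Q)=\frac{|\cS\bmod Q|}{\varphi(Q)},\qquad V(\cS,Q)=\sigma(\cS,Q)^{-1/2}.$$
If $Q\mid Q'$ and both densities are defined, then $\sigma(\cS,Q')\le\sigma(\cS,Q)$. Products of sets are taken elementwise. For a finite set of primes $\cB$, we denote by $\Pi(\cB)$ the set of the $2^{|\cB|}$ products of subsets of $\cB$. The number of prime factors of $k$ is $\Omega(k)$ with multiplicity and $\omega(k)$ without. Expectation is denoted by $\E$.
\end{notation}

By Theorem \ref{thm-RH}(1) and \cite[Theorem 13.7]{MV}, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq-char}
\Big|\sum_{x<p\le2x}\chi(p)\Big|\le C_0\sqrt{x}\log(Qx)
\end{equation}
for all $x\ge2$ and all nonprincipal characters $\chi$ modulo $Q$. Similarly, for $\gcd(c,Q)=1$,
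\begin{equation}\label{eq-AP}
\#\{x<p\le2x:\ p\equiv c\bmod Q\}=\frac{\Li(2x)-\Li(x)}{\varphi(Q)}+O\big(\sqrt{x}\log(Qx)\big).
\end{equation}

\begin{lemma}\label{lem-expansion}
Let $x\ge2$, let $Q$ have no prime factor in $(x,2x]$, and let $S\subset G(Q)$. Then, the sum being over pairs of primes in $(x,2x]$,
$$\sum_{p,p'}|pS\cap p'S|\le\Big(x^2\frac{|S|}{\varphi(Q)}+C_0^2\,x\log^2(Qx)\Big)|S|.$$
\end{lemma}
\begin{proof}
By orthogonality, the left side equals
$$\frac1{\varphi(Q)}\sum_{\chi\bmod Q}\Big|\sum_{x<p\le2x}\chi(p)\Big|^2\,\Big|\sum_{g\in S}\chi(g)\Big|^2 .$$
The principal character contributes at most $x^2|S|^2/\varphi(Q)$. For the others we apply (\ref{eq-char}) and Parseval's identity.
\end{proof}

\subsection{Enlarging the modulus and the set of products together.}

The following proposition is the main step. No assumption is made on the sizes of the fibres of $k$. Large fibres give much expansion, while small fibres force $k$ to take many values, and the two effects balance.

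\begin{proposition}\label{prop-growth}
Let $x\ge2$, $1\le K\le x$, and let $J\ge0$ be an integer. Suppose given
\begin{itemize}
\item a nonempty set $\cP'$ of primes in $(x,2x]$, and for each $p\in\cP'$ a positive integer $k(p)\le K$ with $\Omega(k(p))\le J$;
\item a positive integer $Q$ with no prime factor in $(x,2x]$;
\item a nonempty set $\cS$ of integers composed of primes in $(x,2x]$;
\item a set $\cB$ of $s$ primes in $(x,2x]$, where $2^s\ge Qx$.
\end{itemize}
For each value $k$ of the function $k(p)$ put
$$A_k=\{p\in\cP':k(p)=k\},\qquad Q_k=\lcm(Q,k),\qquad\cS_k=\cS\cdot A_k\cdot\Pi(\cB).$$
Let $D=(1+s\log_2(2x))^J$. If $k=k(p)$ with $p$ uniformly random in $\cP'$, then
$$\E\,V(\cS_k,Q_k)\le\frac{\sqrt{K(D+1)}}{|\cP'|}\Big(C_0\sqrt{x}\log(Qx)\,V(\cS,Q)+x\Big).$$
\end{proposition}
\begin{proof}
Write $S=\cS\bmod Q$ and $V=V(\cS,Q)$, and put
$$e_k=\frac1{|S|}\sum_{p,p'\in A_k}|pS\cap p'S|.$$
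The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-gain1}
|\cS A_k\bmod Q|\ge\frac{|A_k|^2|S|}{e_k}.
\end{equation}
The fibres $A_k$ are disjoint and all terms in Lemma \ref{lem-expansion} are nonnegative, so
\begin{equation}\label{eq-sum-e}
\sum_ke_k\le\frac{x^2}{V^2}+C_0^2\,x\log^2(Qx).
\end{equation}

Since $2^s\ge Qx$, there is a set $T\subset\Pi(\cB)$ of at least $x$ integers which are all congruent modulo $Q$. Let $c_k$ be the proportion of pairs $(v,v')\in T^2$ such that $k\mid v-v'$. By the Cauchy--Schwarz inequality again,
\begin{equation}\label{eq-gain2}
|T\bmod k|\ge\frac1{c_k}.
\end{equation}
If $v\ne v'$, then $v-v'$ has at most $s\log_2(2x)$ distinct prime factors, and hence at most $D$ positive divisors $k$ with $\Omega(k)\le J$. The pairs with $v=v'$ contribute at most $K/|T|\le1$ to $\sum_kc_k$. Therefore
\begin{equation}\label{eq-sum-c}
\sum_kc_k\le D+1.
\end{equation}

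Choose one representative $y\in\cS A_k$ for each class in $\cS A_k\bmod Q$, and one representative $v\in T$ for each class in $T\bmod k$. The products $yv$ are pairwise incongruent modulo $Q_k$. Indeed, the class of $yv$ modulo $Q$ determines $y$, because $T$ lies in a single reduced class. The class of $yv$ modulo $k$ then determines $v$, because $y$ is coprime to $k$. As $\varphi(Q_k)\le K\varphi(Q)$, Inequalities (\ref{eq-gain1}) and (\ref{eq-gain2}) yield
$$V(\cS_k,Q_k)\le V\,\frac{\sqrt{Kc_ke_k}}{|A_k|}.$$
The value $k$ occurs with probability $|A_k|/|\cP'|$. Hence
$$\E\,V(\cS_k,Q_k)\le\frac{V\sqrt K}{|\cP'|}\sum_k\sqrt{c_ke_k}\le\frac{V\sqrt K}{|\cP'|}\Big(\sum_kc_k\Big)^{1/2}\Big(\sum_ke_k\Big)^{1/2},$$
and the result follows from (\ref{eq-sum-e}) and (\ref{eq-sum-c}).
\end{proof}

\subsection{Mixing by random primes.}

\begin{notation}\label{not-W}
Let $\cS$ be a nonempty set of integers coprime to $N$, and let $\cC$ be a finite sequence of primes. For a character $\chi$ modulo $N$, let $\mu(\chi)$ be the mean value of $\chi$ on the subset $\cS\bmod N$ of $G(N)$. We put
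$$W(\cS,N,\cC)=\sum_{\chi\ne\chi_0}|\mu(\chi)|^2\prod_{q\in\cC}\Big|\frac{1+\chi(q)}2\Big|^2,$$
where $\chi_0$ is the principal character.
\end{notation}

\begin{lemma}\label{lem-random}
Let $\cQ$ be a finite set of primes on which every nonprincipal character modulo $N$ has mean value of modulus at most $1/2$. If $\cC$ consists of $u$ independent uniform elements of $\cQ$, then
$$\E\,W(\cS,N,\cC)\le(3/4)^u\,\sigma(\cS,N)^{-1}.$$
\end{lemma}
\begin{proof}
We have $|(1+\chi(q))/2|^2\le(1+\operatorname{Re}\chi(q))/2$, whose mean value is at most $3/4$. Parseval's identity gives $\sum_\chi|\mu(\chi)|^2=\sigma(\cS,N)^{-1}$.
\end{proof}

The next lemma passes from $N$ to a multiple $M$, provided that this costs little density.

\begin{lemma}\label{lem-lift}
Let $N\mid M$. Suppose that the elements of $\cS$ are coprime to $M$, and that $\cC$ consists of distinct primes not dividing $M$. If
$$\sigma(\cS,M)\ge\tfrac9{10}\,\sigma(\cS,N)\qquad\text{and}\qquad W(\cS,N,\cC)\le\tfrac1{100},$$
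then $\sigma(\cS\cdot\Pi(\cC),M)\ge4/5$.
\end{lemma}
\begin{proof}
Let $\widetilde S$ be the inverse image in $G(M)$ of $\cS\bmod N$. Let $U$ be uniform in $\widetilde S$, and let $Y$ be uniform in $\Pi(\cC)$ and independent of $U$. For a character $\chi$ modulo $M$, the expectation $\E\,\chi(U)$ vanishes unless $\chi$ is induced by a character modulo $N$, and in that case it equals $\mu(\chi)$. Also $\E\,\chi(Y)=\prod_{q\in\cC}(1+\chi(q))/2$.

Let $\rho$ be the density of the law of $UY$ with respect to the uniform probability measure on $G(M)$. By Parseval's identity,
$$\|\rho-1\|_1\le\|\rho-1\|_2=W(\cS,N,\cC)^{1/2}\le\tfrac1{10}.$$
So $UY$ lies in $\cS\cdot\Pi(\cC)\bmod M$ with probability at most $\sigma(\cS\cdot\Pi(\cC),M)+1/10$. This event contains the event $U\in\cS\bmod M$, whose probability is $\sigma(\cS,M)/\sigma(\cS,N)\ge9/10$.
\end{proof}

\section{A modulus covered by its own primes.}\label{sec-construction}

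Throughout this section $f$, $\cA$, $h$, $\beta$ and $m_0$ are as in Theorem \ref{thm-general}, and $0<\eps<\beta/20$ is fixed. The real number $x$ is sufficiently large in terms of these data, and $o(1)$ refers to $x\to\infty$.

\subsection{The large prime factors of $f(p)$.}

Proposition \ref{prop-growth} requires cofactors with few prime factors. This can be arranged by a suitable choice of the boundary between small and large primes.

\begin{lemma}\label{lem-rough}
There is $\eta>0$ such that, for every large $x$, one can find $w\in[x^\eta,x^\eps]$ and a set $\cP\subset\cA\cap(x,2x]$ with $|\cP|\ge x^{1-\eps}$ having the following property. For $p\in\cP$, the largest divisor $k(p)$ of $f(p)$ with no prime factor $\le w$ satisfies
$$k(p)\le x^{1-\beta+\eps}\qquad\text{and}\qquad w^{\Omega(k(p))}\le x^{3\eps}.$$
\end{lemma}
\begin{proof}
Put $r=\lceil1/\eps\rceil$, $\eta=r^{-r-1}$, and $w_j=x^{\eta r^j}$ for $0\le j\le r$. Then $\eta<\eps$ and $w_r\le x^\eps$. Consider the primes $p$ given by (A3) for this $\eta$. For each of them there is an index $j<r$ such that the part of $f(p)$ composed of primes in $(w_j,w_{j+1}]$ is at most $f(p)^{1/r}$. One index $j$ serves for at least $x^{1-\eta}/r\ge x^{1-\eps}$ primes. Let $\cP$ be the set of these primes and let $w=w_j$.

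Since $w\ge x^\eta$, we have $k(p)\le4x/x^{\beta-\eta}\le x^{1-\beta+\eps}$. A prime factor $\ell$ of $k(p)$ satisfies $w<\ell$, and it satisfies $w<\ell^{1/r}$ if $\ell>w_{j+1}$. Hence
$$w^{\Omega(k(p))}\le f(p)^{1/r}f(p)^{1/r}\le(4x)^{2\eps}\le x^{3\eps}.\qedhere$$
\end{proof}

\subsection{The random construction.}

\begin{notation}\label{not-parameters}
Let $w$, $\cP$ and $k(p)$ be given by Lemma \ref{lem-rough}. We put $L=\log x$ and
$$K=x^{1-\beta+\eps},\qquad t=\lceil5wL\rceil,\qquad s=\lceil9wL^2\rceil,\qquad u=\lceil10L\rceil,\qquad R=\lceil L^2\rceil,$$
$$M_0=m_0\prod_{\ell\le w,\ \ell\nmid h}\ell^{\lfloor\log(4x)/\log\ell\rfloor},$$
where $\ell$ runs over primes. Thus $t,s\le x^{\eps+o(1)}$ and $\log M_0\le2wL$. By (A1),
\begin{equation}\label{eq-f-divides}
f(p)\mid\lcm(M_0,k(p))\qquad\text{for every }p\in\cP.
\end{equation}

We single out three families of primes.

(a) Some fibre of $k$, with value $k_0$ say, has at least $|\cP|/K\ge x^{\beta-2\eps}$ elements. Since $2ts\le x^{2\eps+o(1)}$, we can choose in this fibre pairwise disjoint sets
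$$\cZ\qquad\text{and}\qquad\cB_i^{\nu}\quad(1\le i\le t,\ \nu\in\{1,2\})$$
with $|\cZ|=\lfloor x^{\beta-3\eps}\rfloor$ and $|\cB_i^\nu|=s$. The symbol $\nu$ is always an index.

(b) We arrange the remaining primes of $\cP$ in disjoint ordered pairs $(p^1,p^2)$ with $k(p^1)=k(p^2)$. At most $K$ primes are left over, so there are at least $x^{1-\eps}/5$ pairs. We split the pairs into $t$ collections, each containing at least $x^{1-3\eps}$ pairs. Let $\cP_i^\nu$ be the set of $\nu$-th coordinates of the pairs in the $i$-th collection.

(c) Let $z=x/5$, and let $c$ be the class given by (A2). Let $\cQ$ be the set of primes $q\in\cA\cap(z,2z]$ with $q\equiv c\bmod h$. Then $|\cQ|\gg x/L$, and $f(q)\le4z<x$ for $q\in\cQ$.
\end{notation}

\begin{notation}\label{not-random}
We make the following random choices, all independently.
\begin{itemize}
\item For $1\le i\le t$, choose a uniform pair in the $i$-th collection. Let $k_i$ be the value of $k$ on this pair, and let $A_i^\nu=\{p\in\cP_i^\nu:k(p)=k_i\}$.
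\item For $1\le j\le R$ and $\nu\in\{1,2\}$, choose a sequence $\cC_j^\nu$ of $u$ independent uniform elements of $\cQ$. The terms of $\cC_j^1$ and $\cC_j^2$ form the \emph{$j$-th batch}.
\end{itemize}
For $\nu\in\{1,2\}$ and $0\le j\le R$ we put
$$\cS^\nu=\prod_{i=1}^tA_i^\nu\cdot\Pi(\cB_i^\nu),\qquad\sigma_j^\nu=\sigma(\cS^\nu,N_j),$$
where $N_j$ is the least common multiple of $M_0$, of $k_0,k_1,\dots,k_t$, and of the integers $f(q)$ for $q$ in the first $j$ batches.
\end{notation}

The integers $N_j$ are coprime to $h$ and have no prime factor greater than $x$, so $\sigma_j^\nu$ is defined. We have
\begin{equation}\label{eq-monotone}
1\ge\sigma_0^\nu\ge\sigma_1^\nu\ge\dots\ge\sigma_R^\nu .
\end{equation}
It is important that the sets $\cS^\nu$ depend only on $k_1,\dots,k_t$, and not on the batches.

\begin{proposition}\label{prop-density}
For $\nu\in\{1,2\}$ we have $\E\,(\sigma_R^\nu)^{-1/2}\le3\sqrt x$. Moreover $\log N_R\le6wL^2$ for every outcome.
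\end{proposition}
\begin{proof}
Fix $\nu$ and condition on all the batches. Let $Q_0$ be the least common multiple of $M_0$, $k_0$ and the $2uR$ integers $f(q)$. Put $\cS_0=\{1\}$ and, for $1\le i\le t$,
$$Q_i=\lcm(Q_{i-1},k_i),\qquad\cS_i=\cS_{i-1}\cdot A_i^\nu\cdot\Pi(\cB_i^\nu).$$
Then $Q_t=N_R$ and $\cS_t=\cS^\nu$. Write $V_i=V(\cS_i,Q_i)$. Since $w\ge x^\eta$, we have
$$\log Q_0\le2wL+L+2uRL\le3wL,\qquad\log(Q_ix)\le3wL+(t+1)L\le6wL^2.$$
This proves the second assertion. It also gives $2^t\ge Q_0$ and $2^s\ge Q_ix$.

Given $k_1,\dots,k_{i-1}$, the integer $k_i$ is distributed as $k(p)$ for $p$ uniform in $\cP_i^\nu$. We may therefore apply Proposition \ref{prop-growth} to $\cP_i^\nu$, $Q_{i-1}$, $\cS_{i-1}$ and $\cB_i^\nu$, with $J=\lfloor3\eps L/\log w\rfloor$. As $1+s\log_2(2x)\le w^2$, we have $D\le w^{2J}\le x^{6\eps}$. Hence
$$\frac{K(D+1)}{|\cP_i^\nu|^2}\le2x^{-1-\beta+13\eps},\qquad C_0^2\,x\log^2(Q_{i-1}x)\le x^{1+3\eps}.$$
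Because $16\eps<\beta$, Proposition \ref{prop-growth} gives
$$\E\,(V_i\mid k_1,\dots,k_{i-1})\le\tfrac12V_{i-1}+\sqrt x .$$
Since $V_0\le Q_0\le2^t$, induction on $i$ gives $\E\,V_t\le1+2\sqrt x\le3\sqrt x$.
\end{proof}

\subsection{Completing the covering.}

\begin{lemma}\label{lem-gap}
Let $N$ be coprime to $h$, with $\log N\le6wL^2$. Then every nonprincipal character $\chi$ modulo $N$ has mean value of modulus at most $1/2$ on $\cQ$.
\end{lemma}
\begin{proof}
Let $\cQ'$ be the set of all primes $q\equiv c\bmod h$ in $(z,2z]$. For every character $\psi$ modulo $h$, the character $\chi\psi$ modulo $Nh$ is nonprincipal. Detecting the class $c$ by these characters $\psi$ and applying (\ref{eq-char}), we find
$$\sum_{q\in\cQ'}\chi(q)\ll\sqrt z\log(Nhz)=o(|\cQ|).$$
By (A2) we have $|\cQ'\setminus\cQ|\le|\cQ|/3$. So the mean value on $\cQ$ has modulus at most $1/3+o(1)$.
\end{proof}

\begin{proposition}\label{prop-cover}
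There is a multiple $M$ of $\lcm(M_0,k_0)$, coprime to $h$ and with no prime factor greater than $x$, with the following property. Every reduced class modulo $M$ contains a squarefree integer $m'\le\exp(x^{2\eps+o(1)})$ all of whose prime factors $p$ satisfy $p\in\cA\setminus\cZ$, $p>x/5$ and $f(p)\mid M$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop-density} and Jensen's inequality,
$$\E\log(1/\sigma_R^\nu)\le2\log(3\sqrt x)\le2L.$$
In view of (\ref{eq-monotone}), the random variables $\log(\sigma_{j-1}^\nu/\sigma_j^\nu)$ are nonnegative. The sum of their expectations over $1\le j\le R$ and $\nu\in\{1,2\}$ is at most $4L$. Hence there is a non-random index $j$ such that
\begin{equation}\label{eq-pigeonhole}
\sum_{\nu=1}^2\E\log(\sigma_{j-1}^\nu/\sigma_j^\nu)\le\frac{4L}R\le\frac4L.
\end{equation}
We fix this index, and claim that each of the following events has probability $1-o(1)$.
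\begin{itemize}
\item[(i)] $\sigma_j^\nu\ge\frac9{10}\sigma_{j-1}^\nu$ for $\nu=1,2$.
\item[(ii)] $W(\cS^\nu,N_{j-1},\cC_j^\nu)\le\frac1{100}$ for $\nu=1,2$.
\item[(iii)] The $2uR$ primes in the batches are distinct, and none of them divides $N_R$.
\end{itemize}

For (i), apply Markov's inequality to (\ref{eq-pigeonhole}).

For (ii), Proposition \ref{prop-density} and Markov's inequality show that $\sigma_{j-1}^\nu\ge\sigma_R^\nu\ge x^{-2}$ with probability at least $1-3/\sqrt x$. The sequence $\cC_j^\nu$ is independent of the pair $(\cS^\nu,N_{j-1})$. Condition on a value of this pair for which $\sigma_{j-1}^\nu\ge x^{-2}$. By Lemmas \ref{lem-gap} and \ref{lem-random}, the conditional expectation of $W(\cS^\nu,N_{j-1},\cC_j^\nu)$ is at most $x^2(3/4)^u\le x^{-1/2}$. Markov's inequality now gives the claim.

For (iii), note that the prime factors of $M_0,k_0,\dots,k_t$ are smaller than $z$. For $q\in\cQ$, the integer $f(q)\le4z$ has at most one prime factor in $(z,2z]$, and by (A1) this factor is not $q$. So (iii) fails with probability at most $2(2uR)^2/|\cQ|=o(1)$.

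Choose an outcome for which (i), (ii) and (iii) hold, and put $M=N_j$. By Lemma \ref{lem-lift}, applied with $N=N_{j-1}$, each of the two sets
$$T^\nu=\cS^\nu\cdot\Pi(\cC_j^\nu)\bmod M$$
contains more than half of $G(M)$. For any $\tau\in G(M)$ the sets $T^1$ and $\tau(T^2)^{-1}$ therefore meet. So $\tau$ is the class of an integer
$$m'\in\cS^1\cdot\Pi(\cC_j^1)\cdot\cS^2\cdot\Pi(\cC_j^2).$$
The sets $A_i^\nu$, $\cB_i^\nu$ and $\cC_j^\nu$ are pairwise disjoint and do not meet $\cZ$. Thus $m'$ is squarefree and has no prime factor in $\cZ$. It has exactly one prime factor in each $A_i^\nu$, so
$$m'\le(2x)^{2t(s+1)+2u}\le\exp(x^{2\eps+o(1)}).$$
Finally, $f(p)\mid M$ for every prime $p\mid m'$. This follows from (\ref{eq-f-divides}) if $p\in\cP$, and from the definition of $N_j$ if $p$ is in the $j$-th batch.
\end{proof}

\subsection{The proof of Theorem \ref{thm-general}.}

Given a large $X$, define $x$ by $x^{3\eps}=\log X$, and let $M$ be given by Proposition \ref{prop-cover}. The integers $m'$ of that proposition are at most $X^\eps$. Put
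$$H=\Big\lfloor\frac{(1-\eps)\log X}{\log(2x)}\Big\rfloor,$$
and fix $\tau\in G(M)$.

Let $v$ be a product of $H$ distinct primes of $\cZ$. Then $v\le X^{1-\eps}$ and $v$ is coprime to $M$. Its prime factors satisfy $f(p)\mid M$, by (\ref{eq-f-divides}). Proposition \ref{prop-cover} provides an integer $m'$ in the class $\tau v^{-1}$. The product $m=vm'$ is squarefree, composite, at most $X$, and in the class $\tau$. Its prime factors $p$ belong to $\cA$, exceed $x/5>\log X$, and satisfy $f(p)\mid M$.

The integer $m$ determines $v$, because $m'$ has no prime factor in $\cZ$. Since $x^H=X^{1-\eps+o(1)}$, the number of integers $m$ so obtained is at least
$$\binom{|\cZ|}H\ge\Big(\frac{|\cZ|}H\Big)^H\ge x^{(\beta-6\eps)H}\ge X^{\beta-8\eps}.$$
As $\eps$ can be taken arbitrarily small, the theorem follows.\qed

\section{Divisors of the orders of the reductions of an elliptic curve.}\label{sec-elliptic}

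It remains to check admissibility in our two examples. Property (A3) follows from any positive level of distribution, as in \cite{AGP} for $p-1$.

\begin{lemma}\label{lem-level}
Suppose that $f$ satisfies (A1). Suppose that there is a number $y_0$ such that, for each fixed $\theta<\beta$,
\begin{equation}\label{eq-level}
\#\{p\in\cA\cap(x,2x]:\ d\mid f(p)\}\gg\frac{x}{d\log x}
\end{equation}
for all large $x$, uniformly for squarefree $d$ with $1<d\le x^\theta$ and with no prime factor $\le y_0$. Then $f$ satisfies (A3).
\end{lemma}
\begin{proof}
We may assume that $\eta<\beta$. Put $\theta=\beta-\eta/2$, $I=\lceil1/\eta\rceil$ and $y=x^{\theta/I}$, so that $y\le x^\eta$. There are $x^{\theta-o(1)}$ products $d$ of $I$ distinct primes in $(y/2,y]$. For large $x$ they lie in $[x^{\beta-\eta},x^\theta]$. By (\ref{eq-level}) there are at least $x^{1-o(1)}$ pairs $(p,d)$ with $p\in\cA\cap(x,2x]$ and $d\mid f(p)$. Each $p$ occurs in at most $x^{o(1)}$ pairs, by the divisor bound.
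\end{proof}

\subsection{Background on division fields.}

\begin{notation}\label{not-galois}
Let $E$ be as in Notation \ref{not-curve}. By Serre's theorems \cite[\S4.4 and \S4.5]{Se72}, there is an integer $\ell_0\ge\max\{13,N_E\}$ with the following properties.
\begin{itemize}
\item For every prime $\ell>\ell_0$, the image of the Galois group in $\operatorname{Aut}(E[\ell])=\GL_2(\F_\ell)$ contains all the scalar matrices.
\item If $E$ has no complex multiplication, then $\operatorname{Gal}(\Q(E[d])/\Q)=\GL_2(\Z/d\Z)$ for every $d$ with no prime factor $\le\ell_0$.
\end{itemize}
If $E$ has complex multiplication by an order in the field of discriminant $-\Delta$, we also take $\ell_0\ge\Delta$. A prime $p\nmid dN_E$ is unramified in $\Q(E[d])$, and its Frobenius element satisfies
$$\operatorname{tr}(\Frob_p)\equiv a_p,\qquad\det(1-\Frob_p)\equiv\#E(\F_p)\pmod d.$$
\end{notation}

Let $F$ be a number field of degree $n_F$ and discriminant $\Delta_F$. By Theorem \ref{thm-RH}(2) and the theorem of Lagarias and Odlyzko, in the form \cite[Th\'eor\`eme 4]{Se81}, the number of prime ideals of $F$ of norm at most $x$ is
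\begin{equation}\label{eq-ideal}
\Li(x)+O\big(\sqrt x\,(\log|\Delta_F|+n_F\log x)\big),
\end{equation}
with an absolute implied constant.

The next estimate is of the kind studied by Bella\"iche \cite{Bel}. We derive it from (\ref{eq-ideal}) by means of permutation characters.

\begin{lemma}\label{lem-chebotarev}
Suppose that $E$ has no complex multiplication. For a prime $\ell$ put
$$\delta(\ell)=\frac1{\ell-1}-\frac1{(\ell-1)(\ell^2-1)},$$
so that $1/\ell\le\delta(\ell)\le1/(\ell-1)$. For squarefree $d$ with no prime factor $\le\ell_0$, put $\delta(d)=\prod_{\ell\mid d}\delta(\ell)$. Then
$$\#\{p\le x:\ p\nmid dN_E,\ d\mid\#E(\F_p)\}=\delta(d)\Li(x)+O_E\big(3^{\omega(d)}d\sqrt x\log(dx)\big).$$
\end{lemma}
\begin{proof}
Let $\Gamma=\GL_2(\Z/d\Z)$. For a finite $\Gamma$-set $Y$, let $\fix_Y(g)$ be the number of fixed points of $g$. Its mean value $\langle\fix_Y\rangle$ on $\Gamma$ is the number of orbits. We first show that
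\begin{equation}\label{eq-fix}
\sum_{p\le x,\ p\nmid dN_E}\fix_Y(\Frob_p)=\langle\fix_Y\rangle\Li(x)+O_E\big(|Y|\sqrt x\log(dx)\big).
\end{equation}
We may assume that $Y$ is transitive. It then corresponds to a subfield $F$ of $\Q(E[d])$ of degree $|Y|$, and $\fix_Y(\Frob_p)$ is the number of primes of degree one of $F$ above $p$. The root discriminant of $F$ is at most that of $\Q(E[d])$. The latter field is Galois of degree at most $d^4$ and is unramified outside $dN_E$. So \cite[Proposition 6]{Se81} gives $\log|\Delta_F|\ll|Y|\log(dN_E)$. The prime ideals of norm at most $x$ which have degree at least two, or which divide $dN_E$, number $O(|Y|(\sqrt x+\log(dN_E)))$. Thus (\ref{eq-fix}) follows from (\ref{eq-ideal}).

For a prime $\ell\mid d$, let $\Gamma_\ell=\GL_2(\F_\ell)$ act on $Y_\ell=\F_\ell^2\setminus\{0\}$, and on itself by left multiplication. Consider the function
$$\frac1{\ell-1}\fix_{Y_\ell}(g)-\frac{\ell}{|\Gamma_\ell|}\fix_{\Gamma_\ell}(g).$$
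Its value is $(\ell+1)-\ell=1$ at the identity, $1$ if the fixed space of $g$ is a line, and $0$ otherwise. So it is the indicator function of the condition $\det(1-g)=0$. Both actions are transitive, and hence its mean value is $\delta(\ell)$.

Now multiply these functions over the primes $\ell\mid d$. The indicator function of the condition $\det(1-g)\equiv0\bmod d$ is thereby written as $\sum_Y\lambda_Y\fix_Y$, where $Y$ runs over products of the above sets and
$$\sum_Y|\lambda_Y|\,|Y|=\prod_{\ell\mid d}(2\ell+1)\le3^{\omega(d)}d.$$
Its mean value is $\delta(d)$, and the lemma follows from (\ref{eq-fix}).
\end{proof}

\subsection{Admissibility of the group orders.}

By Elkies's theorem \cite{Elk}, every elliptic curve over $\Q$ has infinitely many supersingular primes. We fix a prime $p_0>\ell_0$ with $a_{p_0}=0$.

\begin{proposition}\label{prop-admissible}
Let $\cA$ be the set of primes $p>p_0$ such that $\#E(\F_p)$ is coprime to $p_0p$. The function $f(p)=\#E(\F_p)$ on $\cA$ is $(p_0,\beta)$-admissible, where $\beta=1/2$ if $E$ has complex multiplication and $\beta=1/4$ otherwise.
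\end{proposition}
\begin{proof}
Hasse's bound gives $\#E(\F_p)<2p$ for $p\ge7$, so (A1) holds. It also shows that $p$ divides $\#E(\F_p)$ only if $\#E(\F_p)=p$, that is, only if $a_p=1$.

Hence, if a prime $p>p_0$ is not in $\cA$, the image of $\Frob_p$ in $\GL_2(\F_{p_0})$ has $1$ as an eigenvalue or has trace $1$. Among the $p_0-1$ nonzero scalar multiples of an invertible matrix, at most two have the eigenvalue $1$, and at most one has trace $1$. The Galois image contains the scalars. By Chebotarev's theorem, the proportion of primes in $(z,2z]$ which are not in $\cA$ is therefore at most $3/(p_0-1)+o(1)$. This is less than $1/4$ for large $z$, and averaging over the reduced classes modulo $p_0$ gives (A2).

For (A3) we check (\ref{eq-level}) with $y_0=p_0$. Let $\theta<\beta$, and let $d$ be as in Lemma \ref{lem-level}.

Suppose first that $E$ has no complex multiplication. Apply Lemma \ref{lem-chebotarev} to $d$ and to $dp_0$. The number of primes $p\in(x,2x]$ such that $\#E(\F_p)$ is divisible by $d$ but not by $p_0$ is
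$$\delta(d)(1-\delta(p_0))(\Li(2x)-\Li(x))+O\big(d\,x^{1/2+o(1)}\big).$$
This is $\gg x/(d\log x)$, because $\delta(d)\ge1/d$ and $d\le x^\theta$ with $\theta<1/4$. These primes belong to $\cA$, since $1<d<p$ and $d\mid\#E(\F_p)$ exclude $\#E(\F_p)=p$.

Suppose now that $E$ has complex multiplication. Consider the primes $p\in(x,2x]$ with $p\equiv-1\bmod d\Delta$ and $p\equiv1\bmod p_0$. By (\ref{eq-AP}) their number is $\gg x/(d\log x)$, because $\theta<1/2$. They are inert in the field of discriminant $-\Delta$, so $\#E(\F_p)=p+1$ by Deuring's criterion. This order is divisible by $d$ and coprime to $p_0p$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-elliptic}.}

Apply Theorem \ref{thm-general} to the function of Proposition \ref{prop-admissible}, with $h=p_0$ and $m_0=p_0+1$, and with $X/p_0$ and $\eps/2$ in place of $X$ and $\eps$. The resulting modulus $M$ is coprime to $p_0$. For large $X$, the class $-p_0^{-1}$ modulo $M$ contains at least $X^{\beta-\eps}$ of the integers $m$ described in that theorem. For each of them put $n=p_0m$.

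Then $n\le X$ is squarefree, composite and coprime to $N_E$, and $M\mid n+1$. By multiplicativity, $a_n=a_{p_0}a_m=0$. For every prime $p\mid m$, the order $\#E(\F_p)$ divides $M$. The same is true of $\#E(\F_{p_0})=p_0+1$. Hence $\#E(\F_p)$ divides $n+1=n+1-a_n$ for every prime $p\mid n$. None of these primes $p$ divides $\#E(\F_p)$, so $a_p\not\equiv1\bmod p$. By the remarks following Definition \ref{def-carmichael}, the integer $n$ is an elliptic Korselt number of Type I and a Carmichael number for $E$.\qed

\section{The condition $p-a\mid n-b$.}\label{sec-korselt}

We finish with the case of shifted primes, where only part (1) of Theorem \ref{thm-RH} is used.

\begin{proof}[Proof of Theorem \ref{thm-korselt}]
It is clear that (2) implies (1).

Assume (1). Take a solution $n>\max\{2,|b|\}$ and put $n_0=\gcd(n,b)$. Let $p$ be a prime factor of $n$. Since $n\ne b$, we have $p\ne a$. The integer $\gcd(p-a,b)$ divides both $n-b$ and $b$, so it divides $n_0$. If $a$ is odd and $b$ is even, apply this to an odd prime factor of $n$ to see that $n_0$ is even. This proves (3).

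Assume (3). Put $b'=b/n_0$ and $h=b'^2$. For a prime $p\ne a$ put
$$f(p)=\frac{|p-a|}{\gcd(p-a,n_0)}.$$
For a prime $\ell$, the integers $f(p)$ and $b'$ are both divisible by $\ell$ exactly when $\ord_\ell(p-a)$ and $\ord_\ell(b)$ both exceed $\ord_\ell(n_0)$. Hence $f(p)$ is coprime to $b'$ if and only if $\gcd(p-a,b)\mid n_0$. In particular, the integer $m_0=\lcm\{f(p):p\mid n_0\}$ is coprime to $h$. (We take $m_0=1$ if $n_0=1$.)

We choose a reduced class $c$ modulo $h$ one prime at a time.
\begin{itemize}
\item For an odd prime $\ell\mid b'$, we take $c\not\equiv0,a\bmod\ell$.
\item If $b'$ and $a$ are even, we take $c$ odd.
\item If $b'$ is even and $a$ is odd, we take $c\equiv a+2\bmod4$. In this case $4\mid h$ and $n_0$ is even.
\end{itemize}
Let $\cA$ be the set of primes $p>|a|$ with $p\equiv c\bmod h$. For $p\in\cA$ and every prime $\ell\mid b'$, we have $\ord_\ell(p-a)\le\ord_\ell(n_0)$. So $f(p)$ is coprime to $h$. It is also coprime to $p$ and at most $2p$. Thus (A1) holds, and (A2) is immediate.

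Let $d$ have no prime factor $\le|ab|$. The primes $p\in\cA$ with $p\equiv a\bmod d$ satisfy $d\mid f(p)$. By (\ref{eq-AP}), Inequality (\ref{eq-level}) holds for every $\theta<1/2$. By Lemma \ref{lem-level}, the function $f$ is $(h,1/2)$-admissible on $\cA$.

Apply Theorem \ref{thm-general} with $X/n_0$ and $\eps/2$ in place of $X$ and $\eps$. The modulus $M$ is coprime to $b'$. For large $X$ we obtain at least $X^{1/2-\eps}$ integers $m\equiv b'\bmod M$, and their prime factors exceed $n_0$. Each $n=n_0m$ is then squarefree, composite and at most $X$. For every prime $p\mid n$ we have $f(p)\mid M$, and therefore
$$p-a\ \mid\ n_0f(p)\ \mid\ n_0(m-b')=n-b.$$
This proves (2).
\end{proof}

\begin{remark}
Condition (3) can fail. For $(a,b)=(-1,12)$, the divisor $n_0$ must be even. The prime $p=2$ then forces $3\mid n_0$, and the prime $p=3$ forces $4\mid n_0$, which is impossible.
\end{remark}

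\begin{thebibliography}{99}

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem{Alp} L. Alp\"oge (with Claude), \emph{Announcement of a proof of the Riemann hypothesis and Dirichlet GRH, with accompanying Lean formalization}, 20 November 2026, \texttt{https://alpo.ge/remark.pdf}.

\bibitem{BBKNT} L. Babinkostova, J. C. Bahr, Y. Kim, E. Neyman and G. K. Taylor, \emph{Anomalous primes and the elliptic Korselt criterion}, arXiv:1608.02317.

\bibitem{Ban} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{Bel} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 579--632.

\bibitem{BEP} K. Bouall\`egue, O. Echi and R. Pinch, \emph{Korselt numbers and sets}, Int. J. Number Theory \textbf{6} (2010), 257--269.

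\bibitem{EPT} A. Ekstrom, C. Pomerance and D. S. Thakur, \emph{Infinitude of elliptic Carmichael numbers}, J. Aust. Math. Soc. \textbf{92} (2012), 45--60.

\bibitem{Elk} N. D. Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\Q$}, Invent. Math. \textbf{89} (1987), 561--567.

\bibitem{Erd} P. Erd\H{o}s, \emph{On pseudoprimes and Carmichael numbers}, Publ. Math. Debrecen \textbf{4} (1956), 201--206.

\bibitem{Gal} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{Gor} D. M. Gordon, \emph{Pseudoprimes on elliptic curves}, in: Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, Berlin, 1989, 290--305.

\bibitem{JMV} D. Jao, S. D. Miller and R. Venkatesan, \emph{Expander graphs based on GRH with an application to elliptic curve cryptography}, J. Number Theory \textbf{129} (2009), 1491--1504.

\bibitem{Lar} D. Larsen, \emph{Carmichael numbers in all possible arithmetic progressions}, arXiv:2504.09056.

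\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem{Luc} A. Lucas, \emph{Carmichael polynomials for Drinfeld modules}, arXiv:2612.14986.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{OAI} OpenAI, \emph{The extended Riemann hypothesis for Dedekind zeta functions}, preprint, 11 December 2026, \texttt{https://github.com/openai/math}.

\bibitem{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Se81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{Sil} J. H. Silverman, \emph{Elliptic Carmichael numbers and elliptic Korselt criteria}, Acta Arith. \textbf{155} (2012), 233--246.

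\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem{Wr15} T. Wright, \emph{Variants of Korselt's criterion}, Canad. Math. Bull. \textbf{58} (2015), 869--876.

\bibitem{Wr18} T. Wright, \emph{There are infinitely many elliptic Carmichael numbers}, Bull. Lond. Math. Soc. \textbf{50} (2018), 791--800.

\bibitem{Wr24} T. Wright, \emph{Carmichael numbers and least common multiples of $p-1$}, arXiv:2409.16397.

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.

\bibitem{Wil} \emph{Infinitely many Williams numbers}, arXiv:2612.38104.

\end{thebibliography}

\end{document}
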